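# Lagrangian spheres, holomorphic discs, and the Lefschetz thimble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a Lagrangian sphere in a closed symplectic manifold of dimension at least six with vanishing first Chern class. By a theorem of Welschinger and Tehrani, for every $E>0$ there is a nonempty open set of compatible almost complex structures for which $L$ bounds no stable holomorphic disc of area less than $E$. We give a short proof that uses neither Symplectic Field Theory nor symplectic cuts and sums. We realize $L$ as the vanishing cycle of an explicit Lefschetz fibration and apply ordinary Gromov compactness to the thimble.

**Contents**

1. Introduction
2. A fibration corresponding to a Lagrangian sphere
3. $J$-holomorphic spheres through the node
4. Degeneration of discs

## 1. Introduction

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$ and $L\subset X$ a closed Lagrangian submanifold. Denote by $\mathcal J$ the space of $\omega$-compatible almost complex structures, with the $C^\infty$-topology. For $J\in\mathcal J$, a *$J$-curve in $(X,L)$* will mean a nonconstant $J$-holomorphic map
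$$\mathbb P^1\to X\qquad\text{or}\qquad (D^2,S^1)\to (X,L).$$
For $\beta\in H_2(X,L)$, let $\overline{\mathcal M}^{\rm disc}(X,L,J,\beta)$ be the moduli space of stable $J$-holomorphic discs in class $\beta$ without marked points. Its elements are trees of discs and spheres, including those whose boundary has collapsed to a point of $L$.

If $c_1(TX)=0$ and $L$ is a sphere of dimension $n\ge3$, this space has virtual dimension $n-3\geq 0$. So a dimension count in $X$ does not exclude discs, and for $n=3$ their count depends on $J$ through a wall-crossing formula [Fu]. Nevertheless, all discs below a given area can be removed.

**Theorem 1.1** ([T, Theorem 1.1]). *Let $(X^{2n},\omega)$ be a closed symplectic manifold with $n\ge3$ and $c_1(TX)=0$, and let $L\subset X$ be a Lagrangian submanifold diffeomorphic to $S^n$. For every $E>0$, there is a nonempty open subset $U_E\subset\mathcal J$ such that*
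$$\overline{\mathcal M}^{\rm disc}(X,L,J,\beta)=\emptyset\qquad\text{for all } J\in U_E \text{ and all }\beta\text{ with }\omega(\beta)<E.$$

Two proofs are known to us. Welschinger [W1, Théorème 1.6], [W2] stretches the neck around $L$, and his result also covers higher genus. This requires the compactness theorem of Symplectic Field Theory [BEHWZ] for a Morse–Bott Reeb flow, together with index and transversality theory for punctured curves.

Tehrani [T], whose method is also used in [Su], cuts $X$ into two closed manifolds $X_\pm$ and rebuilds it as a symplectic sum. This requires both surgeries and the almost complex structures of [IP], which satisfy a condition on the Nijenhuis tensor. The limit curves lie in $X_-\cup X_+$ and may have components in the common divisor.

In this paper, we let $L$ shrink to a single point. We write down a fibration $\pi\colon\mathcal X\to\Delta$ with smooth total space, whose fibers over $t>0$ are copies of $X$ and whose central fiber has one node. The copies of $L$ all lie on one smooth Lagrangian $\Lambda\subset\mathcal X$, the thimble, which meets the central fiber only at the node. Thus discs in the fibers are discs in the fixed pair $(\mathcal X,\Lambda)$, and they converge to spheres through the node. Generically there are no such spheres. The only analytic inputs are the classical compactness and transversality theorems recalled in Section 3.1.

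The dimension count in Section 3.2 is Tehrani's: the blow-up of the node plays the role of his $X_+$. It parallels Welschinger's index computation. The quadric model, the thimble, and Thurston's device of adding a large form from the base are standard in Picard–Lefschetz theory [Se, Section 1]. Lagrangian spheres are collapsed to nodes in [STY], and [W2] notes that smoothings of nodes give examples of long necks. Our contribution is the use of the thimble as a fixed boundary condition, which replaces the degeneration machinery of both earlier proofs.

The corollaries in [T] on rationality of disc counts and non-displaceability are derived there from Theorem 1.1. That paper also has a second main result, an open–closed formula for $L\cong\mathbb{RP}^3$ [T, Theorem 1.4]. We do not reprove that formula, and nothing below depends on it.

Section 2 constructs the fibration, Section 3 excludes spheres through the node, and Section 4 proves Theorem 1.1.

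## 2. A fibration corresponding to a Lagrangian sphere

Write points of $\mathbb C^{n+1}$ as $z=x+iy$, and let $\omega_0=-d(y\cdot dx)$ be the standard Kähler form. Put
$$q(z)=\sum_j z_j^2=|x|^2-|y|^2+2i\,x\cdot y,\qquad \rho(z)=\sqrt{|x|^2|y|^2-(x\cdot y)^2},$$
so that
$$|z|^4=|q|^2+4\rho^2. \tag{2.1}$$
We use the model
$$T^*S^n=\{(a,b)\in\mathbb R^{n+1}\times\mathbb R^{n+1}: |a|=1,\ a\cdot b=0\},\qquad \omega_{\rm can}=-d(b\cdot da).$$
By Weinstein's theorem, we identify a neighborhood $N$ of $L$ symplectically with $\{|b|<3\epsilon\}$ for some $\epsilon>0$. For $x\ne0$, define
$$p(z)=(a,b)=\Big(\frac{x}{|x|},\ |x|\,y-(x\cdot y)\frac{x}{|x|}\Big)\in T^*S^n.$$
Then $|b|=\rho$. We also write $\rho$ for the continuous function on $X$ equal to $|b|$ on $N$ and to $3\epsilon$ elsewhere. Fix a smooth cutoff $\chi=\chi(\rho)\in[0,1]$ equal to $1$ for $\rho\le\epsilon$ and to $0$ for $\rho\ge2\epsilon$.

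Let $C=q^{-1}(0)$ be the quadric cone. We call its vertex $o$ the *node*. By Lemma 2.2 below, $p$ is a symplectomorphism from $C\setminus o$ to $T^*S^n\setminus S^n$. Using it to glue $C\cap\{\rho<3\epsilon\}$ to $X\setminus L$, we obtain the nodal space
$$X_0=(X\setminus L)\cup\{o\}.$$
An $\omega$-compatible almost complex structure $J_0$ on $X\setminus L$ is *conical* if it equals the complex structure of $C$ on $\{0<\rho\le2\epsilon\}$. Let $\Delta\subset\mathbb C$ be the open unit disc.

**Proposition 2.1.** *Let $J_0$ be conical. There exist a symplectic manifold $(\mathcal X,\Omega)$, a compatible almost complex structure $\mathbf J$, a proper $\mathbf J$-holomorphic map $\pi\colon\mathcal X\to\Delta$, and a Lagrangian submanifold $\Lambda$, closed as a subset of $\mathcal X$, such that:*

1. *for $t\in(0,1)$, the fiber $X_t=\pi^{-1}(t)$ is regular and $(X_t,\Omega|_{X_t},\Lambda\cap X_t)$ is symplectomorphic to $(X,\omega,L)$;*
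2. *$\pi^{-1}(0)=X_0$, the restriction of $\mathbf J$ to $X_0\setminus o$ is $J_0$, and near $o$ the triple $(\mathcal X,\mathbf J,\pi)$ is $(\mathbb C^{n+1},i,q)$;*
3. *$\Lambda\cap X_0=\{o\}$.*

### 2.1. The quadric model

**Lemma 2.2.** *The map $(p,q)$ is a diffeomorphism from $\{\rho>0\}\subset\mathbb C^{n+1}$ onto $(T^*S^n\setminus S^n)\times\mathbb C$. For $t>0$, the map $p$ is a diffeomorphism from $q^{-1}(t)$ onto $T^*S^n$ taking the real points onto the zero section. On $\{x\neq0\}$,*
$$\omega_0=p^*\omega_{\rm can}+\tfrac12\,d\log|x|\wedge d\,\mathrm{Im}\,q. \tag{2.2}$$
*In particular, $p$ preserves the symplectic forms along the fibers of $q$.*

*Proof.* If $\rho>0$ or $q>0$, then $x\neq0$. Put $r=|x|$ and $t=q(z)$. The definition of $p$ and (2.1) give
$$x=ra,\qquad y=\frac{b+\frac12(\mathrm{Im}\,t)\,a}{r},\qquad 2r^2=\mathrm{Re}\,t+\sqrt{|t|^2+4|b|^2}. \tag{2.3}$$
Conversely, let $(a,b)$ and $t$ be given with $b\ne0$ or $t>0$. The last formula defines $r>0$, depending smoothly on the data. The first two then define a point $z$ with $p(z)=(a,b)$ and $q(z)=t$. This gives both diffeomorphisms. For $t>0$, (2.3) shows that $y=0$ exactly when $b=0$.

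Since $a\cdot b=0$ and $a\cdot da=0$, (2.3) yields
$$y\cdot dx=b\cdot da+\tfrac12(\mathrm{Im}\,q)\,d\log r.$$
Applying $-d$ gives (2.2). ∎

### 2.2. The total space

*Proof of Proposition 2.1.* Glue the two charts
$$W=\{\rho<3\epsilon\}\subset\mathbb C^{n+1}\qquad\text{and}\qquad O=(X\setminus L)\times\mathbb C$$
by the diffeomorphism $(p,q)\colon\{0<\rho<3\epsilon\}\to(N\setminus L)\times\mathbb C$. The function $\rho$ is continuous on the result. It separates any two points that are not in a common chart, so the result is Hausdorff.

Define $\pi$ to be $q$ on $W$ and the second projection on $O$. Its only critical point is $o$. It is proper on $\{\rho\le2\epsilon\}$ by (2.1), and on $\{\rho\ge2\epsilon\}$ because $X$ is compact. Set
$$\mathcal X=\pi^{-1}(\Delta),\qquad \Lambda=\mathcal X\cap\mathbb R^{n+1}\subset W.$$
The set $\Lambda$ is closed, since it lies in $\{\rho=0\}$. We have $\pi^{-1}(0)=X_0$, and (3) holds because $q(x)=|x|^2$ on $\mathbb R^{n+1}$.

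On $O$, consider the closed form
$$\Omega'=\omega+\tfrac12\,d(\chi\log|x|)\wedge d\,\mathrm{Im}\,\pi.$$
By (2.2), it equals $\omega_0$ on $\{0<\rho<\epsilon\}$, so it extends by $\omega_0$ over $\{\rho<\epsilon\}$. Along the fibers of $\pi$, it equals $\omega$ in $O$ and $\omega_0$ in $W$. Together with Lemma 2.2, this gives (1) for the form $\Omega'$.

Away from $o$, split the tangent bundle as $T^v\oplus T^h$, where $T^v=\ker d\pi$ and $T^h$ is its $\Omega'$-orthogonal complement. The symplectic bundle $T^v$ has the compatible complex structure $i$ over $W\setminus o$, and the compatible complex structure $J_0$ over $O$. Let $g_W$ and $g_O$ be the associated metrics.

By polar decomposition, every metric on a symplectic vector bundle determines a compatible complex structure, and the metric of a compatible structure returns that structure [MS1, Proposition 2.50]. Define $\mathbf J$ on $T^v$ by applying this to
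$$\chi g_W+(1-\chi)g_O.$$
Define $\mathbf J$ on $T^h$ by requiring $d\pi$ to be complex linear.

Since $J_0$ is conical, $g_W=g_O$ at all points of $X_0\setminus o$ where $\chi\neq 0$. Hence $\mathbf J$ restricts to $J_0$ on $X_0\setminus o$. On $\{\rho<\epsilon\}\setminus o$, the bundle $T^h$ is the Hermitian complement of $\ker dq$, and $dq$ is complex linear. So $\mathbf J=i$ there, and $\mathbf J$ extends smoothly over $o$. This proves (2).

Finally, let $\alpha$ be the standard area form on $\mathbb C$ and put
$$\Omega=\Omega'+K\pi^*\alpha,\qquad K>0.$$
This changes neither the form on the fibers nor the orthogonality of $T^v$ and $T^h$. On $\{\rho<\epsilon\}$, the form $\Omega=\omega_0+Kq^*\alpha$ is Kähler. On the compact set $\{\rho\ge\epsilon,\ |\pi|\le1\}$, it is positive on the complex line $T^h$ once $K$ is large. For such $K$, the form $\Omega$ is symplectic on $\mathcal X$ and compatible with $\mathbf J$. Both $\omega_0$ and $q^*\alpha$ vanish on $\mathbb R^{n+1}$, so $\Lambda$ is Lagrangian. ∎

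## 3. $J$-holomorphic spheres through the node

### 3.1. Review of compactness and transversality

We use two classical theorems, both going back to [G].

**Theorem 3.1** (Compactness; [MS2, Theorem 5.3.1], [Fr], [FZ, Theorem 1.1]). *Let $\Lambda$ be a Lagrangian submanifold of a symplectic manifold $M$, closed as a subset. Let $J_k\to J$ be compatible almost complex structures converging in $C^\infty$. Let $u_k$ be $J_k$-curves in $(M,\Lambda)$ of area at most $E$, with images in a fixed compact set. Then a subsequence converges to a nonconstant stable $J$-holomorphic sphere or disc of area at most $E$, and the images converge in the Hausdorff metric.*

**Theorem 3.2** (Transversality; [MS2, Section 3.1 and Remark 3.2.3], [We, Section 4.1]). *Let $Y$ be a closed symplectic $2n$-manifold, $J'$ a compatible almost complex structure, and $V\subset Y$ an open set. There is a compatible $J$, equal to $J'$ outside $V$, for which every simple $J$-holomorphic sphere meeting $V$ is regular. In particular, the class $A$ of such a sphere satisfies*
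$$2(n-3)+2c_1(A)\ge0.$$

We also use an elementary observation.

$(\ast)$ *Every point $m$ in the image of a nonconstant stable map lies on a nonconstant component.*

Otherwise the preimage of $m$ would be open and closed in the connected domain.

### 3.2. Blowing up the node

Given a conical $J_0$, call a continuous map $u$ from a Riemann surface to $X_0$ *holomorphic* if it is $J_0$-holomorphic away from $u^{-1}(o)$ and holomorphic as a $\mathbb C^{n+1}$-valued map near $u^{-1}(o)$. By the identity theorem, the set of non-isolated points of $u^{-1}(o)$ is open and closed. So $u^{-1}(o)$ is discrete if the domain is connected and $u$ is nonconstant.

**Proposition 3.3.** *If $n\ge3$ and $c_1(TX)=0$, there is a conical $J_0$ such that no nonconstant holomorphic map $\mathbb P^1\to X_0$ passes through $o$.*

*Proof.* Let $D\subset\mathbb P^n$ be the smooth quadric $\{q=0\}$. The blow-up of $C$ at $o$ is
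$$\widehat C=\{(z,\ell)\in\mathbb C^{n+1}\times D: z\in\ell\},$$
the total space of $\mathcal O_D(-1)$. Replacing $C$ by $\widehat C$ in $X_0$ gives a closed manifold $Y\supset D$ with $Y\setminus D=X\setminus L$.

The form $\omega$ extends to $Y$ as the pullback of $\omega_0$. The form $\sigma=i\partial\bar\partial(\chi\log|z|^2)$ on $C\setminus o$ vanishes for $\rho\ge2\epsilon$. For $\rho<\epsilon$, it is the pullback of a Fubini–Study form from $D$. So $\sigma$ also extends to $Y$.

For every $\delta>0$, the form $\omega+\delta\sigma$ is Kähler on $\{\rho<\epsilon\}$, being the restriction of a product Kähler form on $\mathbb C^{n+1}\times D$. For small $\delta$, it is also Kähler on the compact set $\{\epsilon\le\rho\le2\epsilon\}$. It is then symplectic on $Y$, and it equals $\omega$ on $V=\{\rho>2\epsilon\}$.

Choose a compatible $J'$ on $Y$ equal to the complex structure of $\widehat C$ outside $V$, and let $J$ be given by Theorem 3.2. The restriction $J_0$ of $J$ to $X\setminus L$ is conical.

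We next compute $c_1(TY)$. It vanishes on $Y\setminus D=X\setminus L$. Since $D$ is connected, the exact sequence of $(Y,Y\setminus D)$ and the Thom isomorphism give $c_1(TY)=k\,\mathrm{PD}[D]$ for some integer $k$. Let $h\in H^2(D)$ be the hyperplane class. Then $c_1(TD)=(n-1)h$, and the normal bundle of $D$ has Chern class $-h$. Restricting to $D$ gives $(n-2)h=-kh$, so
$$c_1(TY)=-(n-2)\,\mathrm{PD}[D]. \tag{3.1}$$

Suppose $u\colon\mathbb P^1\to X_0$ is nonconstant, holomorphic, and passes through $o$. Its image meets $V$, since otherwise $u$ would be a nonconstant holomorphic map from $\mathbb P^1$ to $\mathbb C^{n+1}$.

In a coordinate $\zeta$ centered at any of the finitely many points of $u^{-1}(o)$, write $u=\zeta^s w(\zeta)$ with $w(0)\ne0$. The local maps $(u,[w])$ show that $u$ lifts to a $J$-holomorphic sphere in $Y$. This lift covers a simple sphere $v$ [MS2, Proposition 2.5.1], of class $A$ say.

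The sphere $v$ meets $V$, and it meets $D$ in a nonempty finite set. Since $J$ is integrable near the complex hypersurface $D$, we have $A\cdot D\ge1$. By (3.1),
$$2(n-3)+2c_1(A)\le 2(n-3)-2(n-2)=-2.$$
This contradicts the choice of $J$. ∎

## 4. Degeneration of discs

### Proof of Theorem 1.1

Let $U_E$ be the set of $J\in\mathcal J$ for which no $J$-curve in $(X,L)$ of area at most $E$ meets $L$.

*The moduli spaces are empty for $J\in U_E$.* An element of $\overline{\mathcal M}^{\rm disc}(X,L,J,\beta)$ is nonconstant by stability, and its image meets $L$. By $(\ast)$, one of its components is a $J$-curve meeting $L$. This component has area at most $\omega(\beta)$, so $\omega(\beta)>E$.

*The set $U_E$ is open.* Suppose $J_k\notin U_E$ and $J_k\to J$. Choose $J_k$-curves of area at most $E$ meeting $L$. By Theorem 3.1, a subsequence converges to a nonconstant stable map whose image meets $L$. By $(\ast)$, $J\notin U_E$.

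*The set $U_E$ is nonempty.* Take $J_0$ from Proposition 3.3 and apply Proposition 2.1. For $t\in(0,1)$, the restriction of $\mathbf J$ to $X_t\cong X$ is an element $J_t\in\mathcal J$. We claim that $J_t\in U_E$ for all small $t$.

If not, there are $t_k\to0$ and $J_{t_k}$-curves $u_k$ of area at most $E$ meeting $L$. Viewed in $X_{t_k}\subset\mathcal X$, these are $\mathbf J$-curves in $(\mathcal X,\Lambda)$ with the same areas, and they meet $\Lambda$. Since $\pi$ is proper, they lie in a fixed compact set.

By Theorem 3.1, a subsequence converges to a nonconstant stable map. Its image lies in $X_0$ and meets $\Lambda$, so it contains $o$ by Proposition 2.1(3). By $(\ast)$, there is a $\mathbf J$-curve $u$ in $(\mathcal X,\Lambda)$ that lies in $X_0$ and passes through $o$. By Proposition 2.1(2), it is holomorphic in the sense of Section 3.2.

By Proposition 3.3, $u$ is not a sphere. If $u$ is a disc, its boundary lies in $\Lambda\cap X_0=\{o\}$. Near the boundary circle, $u$ is then a holomorphic map to $\mathbb C^{n+1}$ vanishing on that circle. By Schwarz reflection and the identity theorem, it vanishes near the circle. So $u^{-1}(o)$ is not discrete in the open disc, and $u$ is constant. This contradiction proves the claim and the theorem. ∎
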